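\documentclass[twocolumn,aps,prc,nofootinbib,floatfix]{revtex4}
\usepackage{amsmath,amsfonts}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}

\begin{document}

\title{\Large\bf A recoil-free medium modification factor for hadron-tagged jets in proton-proton collisions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study how jet quenching in $pp$ collisions can be separated from the bias of the multiplicity selection. The transverse recoil of the di-jet reduces the per-trigger yield even without a medium, and we show that no azimuthally integrated yield in fixed momentum windows is free of recoil effects. We construct from the away-side hadron pairs a modification factor $J_{pp}$ to replace $I_{pp}$. For isotropic recoil and factorized collinear fragmentation, $J_{pp}=1$ exactly in vacuum, for any recoil distribution and any hard spectrum, and $J_{pp}<1$ if the two jets lose different fractions of their energy. We obtain the high-energy limit of $J_{pp}$ in closed form within the light-cone path integral approach, and estimate $1-J_{pp}\sim1$--$3\%$ for $dN_{ch}/d\eta\sim5$--$20$.
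\end{abstract}

\maketitle

{\bf Introduction}.
Jet quenching is one of the main signatures of the quark-gluon plasma (QGP) in $AA$ collisions. In pQCD it is due mostly to induced gluon emission \cite{BDMPS,LCPI,GLV}. Signals of it have now been reported for systems as small as O+O \cite{STAR_OO,ATLAS_OO}. In $pp$ collisions the ridge \cite{ridge} and the strangeness enhancement \cite{strange} point to a mini QGP (mQGP), but quenching has not been established. No medium-free reference exists there, so one has to compare event classes with different underlying-event (UE) multiplicity \cite{Z_PRL}.

For hadron-tagged jets one uses the factor $I_{pp}=Y_m/Y_v$, where $Y_m$ and $Y_v$ are the away-side yields per trigger with and without the medium. Experiment gives only the ratio
\beq
\frac{Y_m}{\langle Y_m\rangle}=\frac{I_{pp}}{\langle I_{pp}\rangle}\,\frac{Y_v}{\langle Y_v\rangle}\,,
\label{eq:ratio}
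\eeq
where the brackets denote the minimum bias values. Zakharov \cite{Z_pp} calculated the first factor on the right within the light-cone path integral (LCPI) approach \cite{LCPI}. He neglected the transverse momenta of the initial partons and assumed that the second factor is unity. He found that $I_{pp}$ falls by $7$--$10\%$ between $dN_{ch}/d\eta\sim5$ and $20$, compared with about $15\%$ in the preliminary ALICE data \cite{ALICE_prel}. He suggested that this drop, if confirmed, would be evidence for quenching. The same scheme was later applied to $pA$ collisions \cite{Z_pA}.

However, the final ALICE analysis \cite{ALICE_I} found that PYTHIA~8, which has no quenching, reproduces the trend. It was attributed to a selection bias towards harder fragmentation and stronger initial and final state radiation. The acoplanarity measurement \cite{ALICE_acop} showed in addition that high forward multiplicity selects events with a jet in the forward counters. Thus the second factor in (\ref{eq:ratio}) may be as important as the first. Current searches estimate such biases with event generators \cite{CMS_pPb,Fernando}, or look for event classifiers that reduce them \cite{Munoz}.

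In the present paper we change the observable instead. We enlarge the model of \cite{Z_pp} by allowing an isotropic recoil and a hard spectrum that depend on the event class in an arbitrary way. We then construct a ratio $J_{pp}$ of two weighted sums over hadron pairs for which the analogue of $Y_v/\langle Y_v\rangle=1$ is an identity. Its medium modification has a definite sign at any opacity.

Several ingredients are known. The influence of parton transverse momenta on triggered yields was studied in \cite{FFF,PHENIX}. The isotropy of the recoil is the basis of the bisector method for jet energy resolution \cite{UA2,ATLAS_bis}, in which the variance of the imbalance across the di-jet axis is subtracted from that along it. The role of energy loss fluctuations in the di-jet asymmetry was stressed in \cite{MZ,EI}. To our knowledge, a cancellation that holds to all orders in the recoil, for hadrons and for an arbitrary spectrum, has not been given before.\\

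{\bf Theoretical framework for di-hadron production with recoil}.
We treat transverse vectors as complex numbers and write the momenta of the two hard partons as
\beq
q_{1,2}=\pm P+\frac k2\,,\qquad \kappa\equiv\frac{k}{2P}=\rho e^{i\psi}\,.
\eeq
Here $k$ is the recoil due to intrinsic motion and initial state radiation. Our model consists of three assumptions.

(i) In each event class the angle $\psi$ is uniformly distributed at fixed $|P|$, $\rho$, rapidities and parton species. The distribution of all these other variables is arbitrary and may depend on the class.

(ii) The partons leave the medium with fractions $\xi_{1,2}$ of their momenta and unchanged directions. The joint inclusive distribution of $\xi_{1,2}$ may depend on the class, $|P|$ and $\rho$, but not on $\psi$. Otherwise it is arbitrary. In vacuum $\xi_1=\xi_2=1$.

(iii) The outgoing partons fragment collinearly and independently, with fragmentation functions (FFs) that do not depend on the class.

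We first consider one parton species, with the FF $D(z)\ge0$ and the moments $d_a=\int_0^1dz\,z^aD(z)$. The general case is reduced to this one below. The uncorrelated pedestal from the UE and from double parton scattering is assumed to be subtracted.

Let us first see how recoil affects the ordinary yield. Take a vacuum spectrum $d\sigma/d^2P\propto|P|^{-2\nu}$ with $\nu=n/2+1$, and a small recoil independent of $P$. Let $Y_b$ be the sum of $(p_a/p_t)^b$ over the associated hadrons, per trigger of momentum $p_t$, with $0<b<n$. At fixed $q_1=q$ the recoil enters through the average
\begin{multline}
\big\langle|q-k/2|^{-2\nu}|q-k|^b\big\rangle\\
=|q|^{b-2\nu}\Big[1+(\nu-b)^2\frac{\langle|k|^2\rangle}{4|q|^2}+\dots\Big].
\end{multline}
We put $|q|=p_t/z$, integrate with $D(z)$, and divide by the trigger cross section, which is obtained in the same way with $b=0$. A change of the mean square recoil then gives, to first order,
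\beq
\delta\ln Y_b=\frac{\delta\langle|k|^2\rangle}{4p_t^2}
\Big[(\nu-b)^2\frac{d_{n-b+2}}{d_{n-b}}-\nu^2\frac{d_{n+2}}{d_n}\Big].
\label{eq:bias}
\eeq
The bracket is negative. Indeed, $|\nu-b|<\nu$, and $d_{a+2}/d_a$ grows with $a$ because $d_a$ is log-convex. So a recoil that grows with multiplicity imitates quenching.

For $n=5$, $b=2$ and $D\propto(1-z)^2/z$ the bracket equals $9/14-245/48\approx-4.5$. At $p_t=10$ GeV a drop of $15\%$ then corresponds to $\delta\langle|k|^2\rangle\approx13$ GeV$^2$. This first-order estimate is only about $5\%$ of the squared momentum of the parent parton.

We now look for weights that remove the recoil to all orders. For two hadrons with transverse momenta $p_{1,2}$ and azimuthal separation $\pi+\phi$ we define
\beq
V=p_1p_2\cos\phi\,,\qquad u=\ln\frac{p_1}{p_2}\,,\qquad w=u+i\phi\,.
\eeq
We use only pairs with $V>0$, i.e., the whole away side $|\phi|<\pi/2$. For the hard partons the same variables are
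\beq
V_0=|P|^2(1-\rho^2)\,,\qquad w_0=\ln\frac{1+\kappa}{1-\kappa}\,.
\label{eq:V0}
\eeq
Energy loss and fragmentation act on them as
\begin{align}
V_f&=\xi_1\xi_2V_0\,, & w_f&=w_0+\ln(\xi_1/\xi_2)\,,\nonumber\\
V&=z_1z_2V_f\,, & w&=w_f+\ln(z_1/z_2)\,.
\label{eq:chain}
\end{align}
Thus $V$ does not depend on $\psi$. Moreover, $V>0$ selects exactly the disc $|\kappa|<1$, in which $w_0$ is a holomorphic function of $\kappa$ with $w_0(0)=0$.

Let a weight $W(V,w)$ be harmonic in $(u,\phi)$ at fixed $V$. Then $W(V,x+w_0(\kappa))$ is harmonic in $\kappa$ for any real $x$, and the mean value theorem gives
\beq
\int_0^{2\pi}\frac{d\psi}{2\pi}\,W\big(V,x+w_0(\kappa)\big)=W(V,x)\,,\quad \rho<1\,.
\label{eq:mean}
\eeq
The sum of such a weight over hadron pairs is therefore given exactly by the collinear formula, with $\sqrt{V_0}$ in place of the jet energy.

Among twice continuously differentiable weights that are even in $\phi$, only the harmonic ones satisfy (\ref{eq:mean}) for all $V$, $x$ and $\rho$. To prove this, fix $V$ and regard $W$ as a function of $\zeta=e^w$ in the half-plane ${\rm Re}\,\zeta>0$. Put $F=\nabla_\zeta^2W$. The conformal maps $\zeta=e^x(1+\kappa)/(1-\kappa)$ take the discs $|\kappa|<\rho$ onto all the discs in this half-plane that are centered on the real axis. By Green's theorem, (\ref{eq:mean}) means that $F$ integrates to zero over each of them.

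We now use the classical argument for circular means \cite{CH}. Differentiation with respect to the radius and to the center $c$ gives $\oint F\,dl=0$ and $\oint({\rm Re}\,\zeta-c)F\,dl=0$. Hence $({\rm Re}\,\zeta)F$ also integrates to zero over all these circles and discs. By induction, $F$ is orthogonal on each circle to every polynomial in ${\rm Re}\,\zeta$. Since $F$ is even in ${\rm Im}\,\zeta$, the Weierstrass theorem gives $F=0$.

An ordinary away-side yield corresponds to a weight $W=A(\ell,u)$ with $\ell=\ln(p_1p_2)=\ln V-\ln\cos\phi$. For it the Laplace equation reads
\beq
A_{uu}+A_\ell+(A_{\ell\ell}+A_\ell)\tan^2\phi=0\,.
\eeq
This must hold for all $\phi$ at given $\ell$ and $u$, so that $A_{\ell\ell}=-A_\ell=A_{uu}$. The only solutions are linear combinations of $1$, $u$, $p_1^{-2}$ and $p_2^{-2}$.

Property (\ref{eq:mean}) survives smoothing in $\ln p_1$ and $\ln p_2$, and a smoothed momentum window is not such a combination. Hence no choice of windows for $p_t$ and $p_a$ makes the azimuthally integrated pair yield recoil-free in the sense of (\ref{eq:mean}). The angle $\phi$ has to enter the weight.\\

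{\bf The modification factor $J_{pp}$}.
After the recoil is removed, the weighted sums still depend on the spectrum of $V_0$. By (\ref{eq:V0}) this spectrum changes with the recoil, and the selection can also change it directly. We cancel it by pairing two weights. For $\sigma>0$ let
\begin{align}
N&=\sum_{\rm pairs}f(V)\cosh(\sigma u)\cos(\sigma\phi)\,,\nonumber\\
\tilde N&=\sum_{\rm pairs}\tilde f(V)\,,\qquad J_{pp}=\tilde N/N\,.
\label{eq:J}
\end{align}
Both sums run over the same pairs in one event class. The angular weight is ${\rm Re}\cosh\sigma w$, which is harmonic.

Introduce the operators
\begin{multline}
(K_\sigma f)(V)=\int_0^1dz_1dz_2\,D(z_1)D(z_2)\\
\times\cosh\Big(\sigma\ln\frac{z_1}{z_2}\Big)f(z_1z_2V)\,,
\label{eq:K}
\end{multline}
and require that
\beq
K_\sigma f=K_0\tilde f\equiv G\,.
\label{eq:match}
\eeq
For FFs taken at a fixed scale, the $K_\sigma$ are convolutions in $\ln V$ and commute. So (\ref{eq:match}) is solved by
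\beq
f=K_0g\,,\qquad\tilde f=K_\sigma g\,,
\label{eq:sol}
\eeq
with any locally bounded $g\ge0$ that vanishes below a threshold $V_c$. Since $z_{1,2}\le1$, the functions $f$, $\tilde f$ and $G$ also vanish below $V_c$. Only hard pairs are needed, and the integrals have no small-$z$ divergence.

For FFs evolved to the scale $V_f$, Eq.~(\ref{eq:match}) is a Volterra equation for $\tilde f$ that involves only the vacuum FFs. The derivation below applies to any of its solutions.

To evaluate $N$, put $x=\ln(z_1/z_2)$ and use
\begin{multline}
\cosh\sigma w=\cosh\sigma x\,\cosh\sigma w_f\\
+\sinh\sigma x\,\sinh\sigma w_f\,.
\end{multline}
The last term is odd under $z_1\leftrightarrow z_2$ and integrates to zero. Let $d\Sigma$ be the distribution of the parton pairs that leave the medium within the rapidity acceptance. Then (\ref{eq:chain}) and (\ref{eq:match}) give $\tilde N=\int d\Sigma\,G(V_f)$ and
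\beq
J_{pp}^{-1}=\frac{\int d\Sigma\,G(V_f)\,{\rm Re}\cosh\sigma w_f}{\int d\Sigma\,G(V_f)}
\equiv\langle{\rm Re}\cosh\sigma w_f\rangle_G\,.
\label{eq:master}
\eeq
So far only (iii) has been used. By (i) and (ii), the measure $G\,d\Sigma$ is uniform in $\psi$. Applying (\ref{eq:mean}), we obtain our main result
\beq
J_{pp}^{-1}=\Big\langle\cosh\Big(\sigma\ln\frac{\xi_1}{\xi_2}\Big)\Big\rangle_G\,.
\label{eq:main}
\eeq

In vacuum $J_{pp}=1$ in every event class. This holds for any size of the recoil, any shape of the hard spectrum, and any correlation between the two. It also holds if the selection changes the probability that the recoil jet falls outside the acceptance, since such events enter neither sum.

With a medium $J_{pp}\le1$, because $G\ge0$. Equality requires $\xi_1=\xi_2$ for almost all contributing pairs. We have assumed neither weak quenching, nor independent gluon emission, nor a particular fireball geometry.

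The choice $\sigma=1$ is especially simple:
\beq
J_{pp}^{-1}-1=\Big\langle\frac{(\xi_1-\xi_2)^2}{2\xi_1\xi_2}\Big\rangle_G\,.
\label{eq:s1}
\eeq
For $D\propto(1-z)^{\beta-1}/z$ the weights are then elementary. With $X=V/V_c$ one may take
\beq
J_{pp}=\frac{\sum_{X>1}(\beta X+X^{-\beta})/(\beta+1)}
{\sum_{X>1}(p_1^2+p_2^2)\cos\phi/(2p_1p_2)}\,.
\label{eq:explicit}
\eeq
To verify (\ref{eq:match}), apply the Mellin transform $\int dV\,V^{-m-1}$ with $m>1$. It turns $K_\sigma$ into multiplication by $d_{m+\sigma}d_{m-\sigma}$. The transforms of $\tilde f$ and $f$ have the ratio
\beq
\frac{m}{\beta+1}\Big[\frac{\beta}{m-1}+\frac1{m+\beta}\Big]=\frac{m(m+\beta-1)}{(m-1)(m+\beta)}\,.
\eeq
This equals $d_{m+1}d_{m-1}/d_m^2$, as required, because $d_a\propto\Gamma(a)/\Gamma(a+\beta)$.

The factor $J_{pp}$ is closely related to $I_{pp}$. Take a power-law spectrum with $n=2m$, no recoil, and an energy-independent distribution of $\xi_{1,2}$ that is symmetric in the two jets. The medium multiplies $Y_b$ by $I(b)=\langle\xi_1^{n-b}\xi_2^b\rangle/\langle\xi_1^n\rangle$. The average in (\ref{eq:main}) carries the weight $(\xi_1\xi_2)^m$, so for $\sigma<m$
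\beq
J_{pp}=\frac{\langle\xi_1^m\xi_2^m\rangle}{\langle\xi_1^{m+\sigma}\xi_2^{m-\sigma}\rangle}=\frac{I(m)}{I(m-\sigma)}\,.
\eeq
In this limit $J_{pp}$ is a ratio of two moments of the modification factor of \cite{Z_pp}.

The selection may also change the quark-gluon composition. This effect can be removed with identified hadrons. Consider two parton species $i=g,q$ and two hadron species $h=1,2$. Put ${\cal A}_1=D_{2/q}$ and ${\cal A}_2=-D_{1/q}$. Since $z$-convolutions commute,
\begin{gather}
\sum_h{\cal A}_h\otimes D_{h/i}=\delta_{ig}{\cal D}\,,\nonumber\\
{\cal D}=D_{1/g}\otimes D_{2/q}-D_{2/g}\otimes D_{1/q}\,.
\label{eq:proj}
\end{gather}
For a pair of species $h,h'$ we replace each weight $W(p_1,p_2,\phi)$ by
\beq
\int_0^1dx\,dx'{\cal A}_h(x){\cal A}_{h'}(x')\,W(xp_1,x'p_2,\phi)\,.
\eeq
By (\ref{eq:proj}), the sums then receive contributions only from outgoing gluon pairs, with ${\cal D}$ as the FF. Equation (\ref{eq:main}) holds with $D\to{\cal D}$, and $J_{pp}=1$ in vacuum for any composition. The inequality $J_{pp}\le1$ is guaranteed if ${\cal D}$ does not change sign.

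For more parton species one takes as many hadron species. The ${\cal A}_h$ are then the cofactors of $D_{h/g}$ in the matrix $D_{h/i}$, and ${\cal D}$ is its convolution determinant, assumed to be nonzero.\\

{\bf Accuracy of the cancellation}.
Equation (\ref{eq:main}) is exact in the model (i)--(iii), but not in full QCD. The effect of an anisotropic recoil follows from (\ref{eq:master}). For $\sigma=1$ we have $\cosh w_0=(1+\kappa^2)/(1-\kappa^2)$, so in vacuum
\beq
J_{pp}^{-1}-1=2\sum_{l\ge1}\langle\rho^{2l}\cos2l\psi\rangle_G
\label{eq:aniso}
\eeq
for an arbitrary distribution of $\psi$. The odd harmonics drop out. For comparison, the weight without the factor $\cos\phi$ is $(1+\rho^2)/|1-\kappa^2|$, which is biased by $\rho^2$ even for isotropic recoil.

Power corrections to the hard cross section give $\langle\cos2\psi\rangle=O(\rho^2)$ and enter (\ref{eq:aniso}) at order $\rho^4$. For a soft gluon at a rapidity distance $y$ from a jet, the eikonal factor depends on the azimuth through
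\beq
\frac{\sinh y}{\cosh y-\cos\psi}=1+2\sum_{l\ge1}e^{-ly}\cos l\psi\,.
\eeq
So the second harmonic of soft forward radiation is of order $e^{-2y}$.

Radiation close to the jets is strongly anisotropic \cite{Hatta}, and shifts $J_{pp}$ at order $\alpha_s$. This shift cancels in $J_{pp}/\langle J_{pp}\rangle$ only to the extent that it is common to all classes. The event activity should therefore be measured far from the jets in rapidity, which is also needed for (iii).

Suppose that hadronization rotates the hadron $i$ by a symmetrically distributed angle with variance $j^2/p_i^2$. To order $j^2$ this adds $\frac12j^2(p_1^{-2}+p_2^{-2})\partial_\phi^2W$ to a smooth weight $W$, where the derivative is taken at fixed $p_{1,2}$. Subtracting this term from both weights restores the cancellation up to $O(j^4)$.

Finally, the weights require the vacuum FFs. Let the true moments be $\bar d_a$ rather than $d_a$. For a spectrum $\propto V_0^{-m-1}$, the Mellin transform gives in vacuum
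\beq
J_{pp}=\frac{d_{m+\sigma}d_{m-\sigma}}{d_m^2}\,\frac{\bar d_m^{\,2}}{\bar d_{m+\sigma}\bar d_{m-\sigma}}\,.
\eeq
An error in the FFs thus affects the normalization of $J_{pp}$. It enters $J_{pp}/\langle J_{pp}\rangle$ only multiplied by the change of $m$ between the classes.\\

{\bf Induced radiation and model of the mQGP fireball}.
We now calculate (\ref{eq:s1}) for gluon pairs, to first order in the density and at fixed $\alpha_s$. For massless partons the LCPI spectrum of gluons with momentum fraction $\xi$ is \cite{LCPI,Z_01}
\beq
\frac{dP}{d\xi}=\frac{\alpha_sP_{gi}(\xi)}{\pi^2}\int d\tau\int\frac{d^2r}{r^2}\,v(\tau,r)\cos\frac{Mr^2}{2\tau}\,.
\label{eq:N1}
\eeq
Here $M=E\xi(1-\xi)$, $v$ is the absorptive potential of the three-parton system, and
\beq
P_{gg}=\frac{2C_A(1-\xi+\xi^2)^2}{\xi(1-\xi)}\,,\quad P_{gq}=C_F\frac{1+(1-\xi)^2}{\xi}\,.
\eeq

Let the gluon scattering rate at large momentum transfer be $d\Gamma/dq^2=\hat q_0/q^4$. Then at small $r$
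\beq
v\simeq\tfrac14c_i\hat q_0r^2\ln(1/\mu^2r^2)\,,
\eeq
where $\mu$ is the screening scale, $c_g=1-\xi+\xi^2$ and $c_q=1-\xi+C_F\xi^2/C_A$. This region dominates for $M\gg\mu^2\tau$. Using $\int_0^\infty dy\ln y\cos ay=-\pi/2a$, we recover the known high-energy limit \cite{GLV,Z_01}
\beq
\frac{dP}{d\xi}=\frac{\varepsilon}{E}\,\frac{c_iP_{gi}(\xi)}{2C_A\xi(1-\xi)}\,,\quad
\varepsilon=\frac{\alpha_sC_A}{2}\int d\tau\,\tau\hat q_0\,.
\label{eq:asym}
\eeq

We put $E=\sqrt{V_0}$ for both jets. This neglects corrections to the medium term of relative order $\rho^2$, up to a logarithm of the energy. We also neglect medium-induced deflection, whose effect is of order $1/E^2$. Neither approximation affects the vacuum identity.

At first order only one jet radiates, and the terms with $\xi_1=\xi_2=1$ do not contribute to (\ref{eq:s1}). The factor $(1-\xi)^2/2\xi$ cancels the soft singularity of (\ref{eq:asym}) at $\xi=1$. For a spectrum $\propto V_0^{-m-1}$, the substitution $V_f=\xi V_0$ gives a further factor $\xi^{m+1/2}$. Adding the two jets, we find for $m>3/2$
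\beq
J_{pp}^{-1}-1=\bar\varepsilon\,\Big\langle\frac1E\Big\rangle_G\big[A(m)+r_qB(m)\big]\,,
\label{eq:pred}
\eeq
\begin{align}
A(m)&=\int_0^1d\xi\,\xi^{m-5/2}(1-\xi+\xi^2)^3\,,\\
B(m)&=\frac{1}{4C_A}\int_0^1d\xi\,\xi^{m-3/2}(1-\xi)\,c_qP_{gq}(\xi)\,.
\end{align}
Here $\bar\varepsilon$ is $\varepsilon$ averaged over the jet trajectories. The quantity $r_q$ is the ratio of the cross sections for $qg$ and $gg$ pairs, taken with a common $m$. For $m=5/2$ the integrands are polynomials, and
\beq
A=\frac{83}{140}\,,\qquad B=\frac{26}{405}\,.
\eeq
Unlike the mean energy loss, (\ref{eq:pred}) contains no infrared logarithm and no dependence on $\mu$.

For the fireball we adopt version A of \cite{Z_pp}. It is a uniform disc of radius $R_f$ with Bjorken expansion \cite{Bjorken}. The entropy density is $s=s_0\tau_0/\tau$ after $\tau_0=0.5$ fm and $s=s_0\tau/\tau_0$ before it, with $s_0\tau_0=C(dN_{ch}/d\eta)/\pi R_f^2$ and $C=7.67$.

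For an ideal gas with $N_f=2.5$ and number densities $n_{g,q}$ we have $\hat q_0=2\pi\alpha_s^2(9n_g/4+n_q)\approx2.42\,\alpha_s^2s$. For a path of length $L>\tau_0$ this gives
\beq
\varepsilon\approx3.62\,\alpha_s^3\,\frac{C}{\pi R_f^2}\frac{dN_{ch}}{d\eta}\Big(L-\frac{2\tau_0}{3}\Big)\,.
\label{eq:eps}
\eeq

{\bf Numerical estimates}.
In Table~\ref{tab} we evaluate (\ref{eq:pred}) and (\ref{eq:eps}) for $m=5/2$, $\langle1/E\rangle_G^{-1}=15$ GeV and $L=R_f$, with the radii quoted in \cite{Z_pp}. We take $\alpha_s=0.35$, which is close to the one-loop value at the typical scale $(2M/\tau)^{1/2}\sim1.4$ GeV. We omit the quark term, which would add about $11\%$ for $r_q=1$.

\begin{table}[h]
\caption{The factor $J_{pp}$ for $\sigma=1$ from Eq.~(\ref{eq:pred}). Its vacuum value is $1$ in each class.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{cccc}
$dN_{ch}/d\eta$ & $R_f$ (fm) & $\varepsilon$ (GeV) & $J_{pp}$\\
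\hline
5 & 1.2 & 0.23 & 0.991\\
12.5 & 1.48 & 0.49 & 0.981\\
20 & 1.5 & 0.78 & 0.970\\
\end{tabular}
\end{ruledtabular}
\end{table}

The predicted drop over this range of multiplicity is about $2\%$. These numbers are only indicative. They scale as $\alpha_s^3$, depend on the slope ($A\approx1.34$ for $m=2$ and $0.39$ for $m=3$), and omit finite-energy corrections.

The signal is smaller than the drop of $I_{pp}$ found in \cite{Z_pp}. But the isotropic recoil, which by (\ref{eq:bias}) can account for that whole drop, does not contribute to it. We cannot yet compare with data, because $J_{pp}$ requires the joint distribution of $p_1$, $p_2$ and $\phi$, whereas the yields of \cite{ALICE_I} are integrated over the away region.\\

{\bf Summary}.
We have extended the description of hadron-tagged jets in $pp$ collisions to include a recoil and a hard spectrum that depend arbitrarily on the event class. A drop of the per-trigger yield then no longer implies quenching, and no choice of momentum windows removes the recoil. The weights that do remove it are precisely the harmonic functions of $\ln(p_1/p_2)+i\phi$ at fixed $p_1p_2\cos\phi$.

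From these weights we have built the factor $J_{pp}$. For isotropic recoil and factorized collinear fragmentation it equals unity in vacuum, and it is smaller than unity whenever the two jets lose unequal fractions of their energy. Its high-energy limit in the LCPI approach is given by (\ref{eq:pred}).

The corrections from final state radiation and non-collinear fragmentation must be controlled at the percent level before a measured drop of $J_{pp}$ can be attributed to the mQGP. We have not calculated them in full. The construction does not rely on the size of the system, and applies equally to $pA$ and light-ion collisions.

\end{document}
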